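\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spe}{\mathrm{Sp}_{\mathrm{ess}}}
\newcommand{\OV}{\Omega_{\mathrm V}}
\newcommand{\OS}{\Omega_{\mathrm{SA}}}
\newcommand{\OC}{\Omega_{\mathrm C}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\dz}[1]{\|#1\|_{\Z}}

\begin{document}

\title[Spectra of polynomial Schr\"odinger operators]{The computational spectral problem for Schr\"odinger operators with polynomial coefficients}
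\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lower bounds for computing spectra of Schr\"odinger operators usually hide information from the algorithm, either in unread samples or inside a program for the potential. We classify the problem in the Solvability Complexity Index (SCI) hierarchy when the operator is $(-i\nabla-A)^2+V$, the potentials are polynomials, and the input is their finite list of integer coefficients. If $V$ is bounded below, the spectrum can be computed with full error control in every dimension. If only the operator is bounded below, then already on $\R^3$ the one-sided error control of Colbrook and Hansen cannot be improved, the ground state energies are exactly the upper semicomputable reals, and the spectral gap problem needs two limits. Using the recent solution of the finite-fold conjecture, we also show that no algorithm converges to the spectrum when the coefficients are Gaussian integers, and we determine which compact sets occur as the lowest part of the essential spectrum. The middle-thirds Cantor set is one of them. All the lower bounds come from a polynomial waveguide whose Aharonov--Bohm fluxes leave one potential well for each solution of a given Diophantine equation.
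\end{abstract}

\maketitle

\section{Introduction}

How much of the spectrum of a differential operator on an unbounded domain can a computer find, and how much can it certify? Colbrook and Hansen \cite{CH} answered this for large classes of operators in terms of the Solvability Complexity Index (SCI) hierarchy \cite{Han,BCHNS}. Given a bound on the growth of the resolvent, their algorithms converge to the spectrum and certify every point of the output. They also proved that full error control is impossible, and that the spectral gap problem needs two successive limits.

These lower bounds exploit missing information. The algorithm reads finitely many samples, matrix entries or Taylor coefficients, and an adversary alters the rest. But an operator in physics or in a computer-assisted proof is normally given by a formula. The simplest formulas are polynomials, a case singled out in \cite[Remark 3.1]{CH}. Here nothing is left unread, and Tarski's decision procedure gives complete access to the behaviour of the coefficients at infinity. One may therefore hope for much better algorithms.

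\begin{quote}\itshape
Given all the coefficients of a Schr\"odinger operator with polynomial potentials, can its spectrum be computed with full error control? Can it be computed at all without a resolvent bound? Can one find out whether the operator has a spectral gap?
\end{quote}

We answer these questions for electromagnetic Schr\"odinger operators. Table \ref{tab} summarises the results, which fall into four groups.

\begin{itemize}
\item[(i)] \emph{Self-adjoint operators.} If the electric potential is bounded below, a single algorithm computes the spectrum to any prescribed accuracy, for all dimensions, degrees and magnetic fields. If only the operator is bounded below, no such algorithm exists, even for one particle in $\R^3$ and a fixed degree.
\item[(ii)] \emph{Non-self-adjoint operators.} With complex coefficients, exactly two limits are needed. Thus complete knowledge of the operator does not replace the resolvent bound assumed in \cite{CH}.
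\item[(iii)] \emph{The spectral gap.} For one particle in $\R^3$ the gap problem is undecidable. It is in fact strictly harder than the halting problem: no algorithm even converges to the right answer.
\item[(iv)] \emph{Which spectra occur.} We characterise the possible ground state energies, and the possible compact lowest parts of the essential spectrum. In both cases the only restriction is the one that computability forces.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{6.5cm}|p{5.2cm}|l|}
\hline
\textbf{Problem}&\textbf{Answer}&\textbf{Theorem}\\ \hline\hline
Spectrum, $V$ bounded below, on $\R^d$&$\in\Delta_1^A$&\ref{thm:spec}\\ \hline
Spectrum, $H$ bounded below, on $\R^3$&$\in\Sigma_1^A$, $\notin\Delta_1^A$&\ref{thm:spec}\\ \hline
Spectrum, complex coefficients, on $\R^3$&$\in\Pi_2^A$, $\notin\Delta_2^A$ $(\dagger)$&\ref{thm:spec}\\ \hline
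Is $H$ gapped?&$\in\Sigma_2^A$, $\notin\Delta_2^A$&\ref{thm:gap}\\ \hline
Is $0$ in the spectrum?&$\in\Pi_2^A$, $\notin\Delta_2^A$&\ref{thm:gap}\\ \hline
Possible ground state energies&upper semicomputable reals&\ref{thm:gs}\\ \hline
Possible compact lowest parts of $\Spe$&cluster sets of bounded computable sequences $(\dagger)$&\ref{thm:ess}\\ \hline
\end{tabular}
\medskip
\caption{The main results. The entries marked $(\dagger)$ use the finite-fold theorem of the 2026 preprints \cite{OAI,CO}. The other entries do not.}
\label{tab}
\end{table}

We recall the hierarchy in \S\ref{s:sci}, state the theorems in \S\ref{s:main}, and discuss earlier work in \S\ref{s:prev}. Preliminaries are in \S\ref{s:prelim} and the proofs in \S\ref{s:sim}--\S\ref{s:spec}. Appendix \ref{s:app} summarises the new algorithm.

\section{Classifications in the SCI Hierarchy}\label{s:sci}

\subsection{The hierarchy for finite input}
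A computational problem $\{\Xi,\Omega\}$ consists of a class $\Omega$ of operators and a map $\Xi$ from $\Omega$ to a metric space. For decision problems this space is $\{0,1\}$, with $1$ meaning ``Yes''. For spectra it is the set of non-empty closed subsets of $\mathbb C$ with the Attouch--Wets metric
\[
d_{\mathrm{AW}}(X,Y)=\sum_{n\ge1}2^{-n}\min\Big\{1,\sup_{|w|\le n}|\mathrm{dist}(w,X)-\mathrm{dist}(w,Y)|\Big\}.
\]
An algorithm is a Turing machine that receives its indices and the complete list of coefficients of $H\in\Omega$. It returns a bit or a finite subset of $\Q+i\Q$. This is the arithmetic model of \cite{CH} for rational input. We use the following classes.
\begin{itemize}
\item $\Delta_1^A$: there is an algorithm with $d(\Gamma_n(H),\Xi(H))\le2^{-n}$.
\item $\Delta_2^A$: there is an algorithm with $\Gamma_n(H)\to\Xi(H)$.
\item $\Sigma_1^A$: in addition, $\Gamma_n(H)$ is contained in a set at distance at most $2^{-n}$ from $\Xi(H)$.
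\item $\Sigma_2^A$ and $\Pi_2^A$: there is an algorithm with $\lim_{n_2}\lim_{n_1}\Gamma_{n_2,n_1}(H)=\Xi(H)$, and the outer limit is from below or from above, respectively.
\end{itemize}
The formal definitions are in \cite[\S5]{CH}.

\begin{remark}[The model of computation]
The lower bounds of \cite{CH} hold for general algorithms, which may process the data they have read in any way at all. No such bound is possible here, since a general algorithm that has read every coefficient can simply output the answer. Our obstructions are of a different kind.
\end{remark}

\subsection{Computer-assisted proofs}
A $\Sigma_1^A$ algorithm can prove that spectrum is present. A $\Delta_1^A$ algorithm can also prove that it is absent, and so certifies gaps and lower bounds on the energy. We supply such certificates whenever $V$ is bounded below. In contrast, let $\mathfrak T$ be a sound, effectively axiomatised theory. For one of the operators in Theorem \ref{thm:gap}(1), the inequality $H\ge1$ is true but not provable in $\mathfrak T$. Otherwise a search through proofs would enumerate the programs that never produce an output.

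\section{Main Results}\label{s:main}

For polynomials $A=(A_1,\dots,A_d)$ and $V$ on $\R^d$, let $H=H(A,V)$ be the closure in $L^2(\R^d)$ of
\[
\sum_{j=1}^d(-i\partial_j-A_j)^2+V\qquad\text{on }C_0^\infty(\R^d).
\]
We consider three classes.
\begin{itemize}
\item $\OV$: $d$ is arbitrary, the coefficients are integers, and $V$ is bounded below.
\item $\OS$: $d=3$, the coefficients are integers, and $H$ is bounded below.
\item $\OC$: $d=3$, the coefficients lie in $\Z[i]$, $\Sp(H)\neq\emptyset$, and $C_0^\infty$ is a core of $H^*$.
\end{itemize}
Operators in the first two classes are self-adjoint by Lemma \ref{lem:sect}. We write $\lambda_1(H)\le\lambda_2(H)$ for their first two min-max values.

\subsection{Computing spectra}

\begin{theorem}[The spectrum]\label{thm:spec}
We have
\[
\{\Sp,\OV\}\in\Delta_1^A,\qquad
\Delta_1^A\not\ni\{\Sp,\OS\}\in\Sigma_1^A,\qquad
\Delta_2^A\not\ni\{\Sp,\OC\}\in\Pi_2^A .
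\]
Both lower bounds hold for potentials of bounded degree. The second holds for m-sectorial operators.
\end{theorem}

The $\Sigma_1^A$ and $\Pi_2^A$ inclusions follow from \cite{CH}. The new parts are the $\Delta_1^A$ inclusion and the lower bounds.

\subsection{The spectral gap problem}
As in \cite{CH}, $H$ is \emph{gapped} if $\min\Sp(H)$ is a simple isolated eigenvalue, that is, if $\lambda_1<\lambda_2$. Let $\Xi_{\rm gap}$, $\Xi_0$ and $\Xi_{\rm disc}$ be the questions ``Is $H$ gapped?'', ``Is $0\in\Sp(H)$?'' and ``Is the discrete spectrum non-empty?''. Let $\mathsf W_1,\mathsf W_2,\dots$ be the standard list of the computably enumerable (c.e.) subsets of $\N=\{1,2,\dots\}$.

\begin{theorem}[The spectral gap]\label{thm:gap}
There are computable sequences $H_q,H_q',H_q''\in\OS$, with potentials of bounded degree, such that:
\begin{enumerate}
\item if $\mathsf W_q=\emptyset$, then $\lambda_1(H_q)\ge1$ and $\lambda_2(H_q)-\lambda_1(H_q)\ge1$, and otherwise $\Sp(H_q)=[0,\infty)$;
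\item if $\mathsf W_q$ is finite, then $H_q'$ is gapped, and otherwise $\Sp(H'_q)$ is a half-line;
\item $0\in\Sp(H''_q)$ if and only if $\mathsf W_q$ is infinite.
\end{enumerate}
Moreover,
\[
\Delta_2^A\not\ni\{\Xi_{\rm gap},\OS\}\in\Sigma_2^A,\qquad
\Delta_2^A\not\ni\{\Xi_0,\OS\}\in\Pi_2^A,\qquad
\{\Xi_{\rm disc},\OS\}\notin\Delta_2^A .
\]
\end{theorem}

\subsection{Ground state energies and essential spectra}
A real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals. All computable reals have this property, and so do many non-computable ones.

\begin{theorem}[Ground state energies]\label{thm:gs}
For $\alpha\in\R$ the following are equivalent:
\begin{enumerate}
\item $\alpha$ is upper semicomputable;
\item $\alpha=\min\Sp(H)$ for some $H\in\OS$;
\item $[\alpha,\infty)=\Sp(H)$ for some $H\in\OS$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Essential spectra]\label{thm:ess}
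For a non-empty compact set $\mathcal K\subset\R$ and $\Lambda>\max\mathcal K$ the following are equivalent:
\begin{enumerate}
\item $\mathcal K$ is the set of cluster points of a bounded computable sequence of rationals;
\item $\mathcal K=\Spe(H)\cap(-\infty,\Lambda]$ for some $H\in\OS$.
\end{enumerate}
\end{theorem}

Condition (1) says that $\mathcal K$ is the essential spectrum of a bounded computable diagonal matrix.

\subsection{Simulating a Diophantine equation}
The next theorem underlies all our lower bounds and realisation results. For an integer $T$ and $n\in\Z^m$, $m\ge2$, put
\[
h_n=(1+n_2^2)(T^2+|n|^2),\qquad \theta_n=\frac{n_1}{1+n_2^2}.
\]
Points of $\R^3$ are written $\bx=(x,y,z)$.

\begin{theorem}[One well for each solution]\label{thm:sim}
Let $D\in\Z[e,n_1,\dots,n_m]$ and $\nu\in\{0,1\}$. There are computable reals $\kappa,\omega>0$, an integer $C_0$, and polynomials $A\in\Q[T,e,\bx]^3$ and $V\in\Q[T,e,\bx]$, such that the following holds for all integers $T\ge C_0$ and $0\le e\le T$.

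The operator $H=H(A,V)$ is non-negative. For $n$ in $\cZ=\{n\in\Z^m:D(e,n)=0\}$ let
\[
O_n=-\frac{d^2}{ds^2}+\frac{\omega^2s^2}{4h_n^{4\nu}}+\kappa\theta_n^2\qquad\text{on }L^2(\R).
\]
There are disjoint bounded open sets $\cC_n\subset\R^3$, reals $z_n$ and $\ell_n\ge h_n^3$, and partial isometries $\cJ_n:L^2(\R)\to L^2(\cC_n)$ with initial space $L^2(-\ell_n,\ell_n)$ and $z\cJ_n=\cJ_n(z_n+s)$, such that
\[
\mathcal E=(H+1)^{-1}-\sum_{n\in\cZ}\cJ_n(O_n+1)^{-1}\cJ_n^*
\]
is compact and satisfies $-\delta\le\mathcal E\le\delta$. Here $\delta$ is multiplication by $C_0h_n^{-1/2}$ on $\cC_n$ and by $C_0/T$ elsewhere.
\end{theorem}

\begin{remark}
The degree of our potentials is very large, and we make no attempt to reduce it. The construction needs a magnetic field and three dimensions. We do not know whether the lower bounds hold for $d\le2$ or for $A=0$.
\end{remark}

\section{Connection to Previous Work}\label{s:prev}

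\textbf{The SCI hierarchy:} The hierarchy was introduced in \cite{Han,BCHNS}. The lower bound for polynomial coefficients in \cite[Theorem 3.6]{CH} depends on the degree being unknown to the algorithm. Colbrook and Coote \cite{CC} recently obtained sharp bounds and unprovability results for spectral types of finitely described Schr\"odinger operators. Their input is a program that computes a smooth potential, so the potential itself can run a Turing machine. In our setting the computation has to be carried out by the spectral problem.

\textbf{Undecidability in quantum theory:} Cubitt, Perez-Garcia and Wolf \cite{CPW} proved that the spectral gap of a lattice system in the thermodynamic limit is undecidable, by reduction from the halting problem. See also \cite{BCLP,Xu}. Theorem \ref{thm:gap}(1) is a one-particle counterpart. Kieu \cite{Kieu} observed that substituting number operators into $D^2$ encodes the equation $D=0$ in a ground state energy, and Chabaud, Joseph, Mehraban and Motamedi \cite{CJMM} used this to prove undecidability for polynomial bosonic Hamiltonians. This is the closest precedent for our lower bounds. It gives differential operators of high order, with one dimension for each unknown. Tachikawa \cite{Tac} encodes Diophantine equations in superpotentials that contain sines. Theorem \ref{thm:gs} has the same form as Hochman and Meyerovitch's characterisation of the entropies of shifts of finite type \cite{HoM}.

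\textbf{Ingredients of the construction:} Packing many integer unknowns into one real variable goes back to Richardson \cite{Ric}. See also \cite{Lac} and, for generalised polynomials, \cite{AK}. Those encodings can nest or multiply sines or integer parts. We can only ask that finitely many Laurent polynomials be close to integers, so we give a different encoding. The dependence of a ground state energy on flux modulo $2\pi$ is the Aharonov--Bohm effect \cite{AB,Hel}. We cancel the energy of confinement by the ground state transformation, as in the Witten Laplacian \cite{Wit}. The non-self-adjoint examples use the imaginary gauge field of Combes--Thomas \cite{CT} and Hatano--Nelson \cite{HN}.

\textbf{Two-sided error control:} Hege, Moscolari and Teufel \cite{HMT} and Chandler-Wilde, Chonchaiya and Lindner \cite{CCL} showed that knowing all local patches of a discrete operator allows one to exclude spectrum. Our algorithm applies this principle to a non-compact continuum of patches. The estimate that disposes of large patches is a Kohn-type commutator argument of the kind used by Helffer and Mohamed \cite{HM}.

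\section{Mathematical Preliminaries}\label{s:prelim}

We use the following facts from \cite{Soa}. The set $\{q:\mathsf W_q=\emptyset\}$ is not c.e. The indicator function of $\{q:\mathsf W_q\text{ is finite}\}$ is not the pointwise limit of a computable sequence. By Kleene's recursion theorem, a program may use its own index. We also use Tarski's decision procedure for the real field \cite{Tar}, and the next two theorems.

\begin{theorem}[Davis--Putnam--Robinson--Matiyasevich \cite{Mat}]\label{thm:dprm}
For each c.e.\ set $S$ of tuples of non-negative integers there is an integer polynomial $P$ such that $a\in S$ if and only if $P(a,w)=0$ for some tuple $w$ of non-negative integers.
\end{theorem}

\begin{theorem}[Finite-fold representation \cite{OAI,CO}]\label{thm:ff}
The polynomial $P$ can be chosen so that for each $a$ there are only finitely many such $w$.
\end{theorem}

The cited preprints give the stronger conclusion that $w$ is unique. We use Theorem \ref{thm:ff} only for the last lower bound in Theorem \ref{thm:spec} and for the implication (1)$\Rightarrow$(2) in Theorem \ref{thm:ess}.

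Write $\Pi=-i\nabla-A$. The following lemma is a variant of Wienholtz's theorem \cite{Wie}.

\begin{lemma}\label{lem:sect}
Let $A,V$ be real and $H\ge0$ on $C_0^\infty(\R^d)$. For $\xi\in\mathbb C$ let $H_\xi$ be the closure of $H+2\xi\Pi_d+\xi^2$ on $C_0^\infty$. Then $H_\xi$ is an entire family of m-sectorial operators of type \textup{(B)}, with $H_\xi^*=H_{\bar\xi}$ and $\operatorname{Re}H_\xi\ge-(\operatorname{Im}\xi)^2$. In particular $H$ is self-adjoint.
\end{lemma}

\begin{proof}
For real $\xi$ we have $H_\xi=e^{-i\xi x_d}He^{i\xi x_d}\ge0$. This gives the bound on the real part. Taking a discriminant, it also gives $|\langle\Pi_d\psi,\psi\rangle|^2\le\langle H\psi,\psi\rangle\|\psi\|^2$. So the closed forms are sectorial and have a common domain.

It remains to show that $(H_{\bar\xi}+c)C_0^\infty$ is dense when $c>(\operatorname{Im}\xi)^2$. If $\psi\in L^2$ is orthogonal to this space, then $\psi$ is a smooth solution of $(H_\xi+c)\psi=0$. For real $\chi\in C_0^\infty$, integration by parts gives
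\[
(c-(\operatorname{Im}\xi)^2)\|\chi\psi\|^2\le\operatorname{Re}\langle(H_\xi+c)\chi\psi,\chi\psi\rangle=\int\big(|\nabla\chi|^2+2(\operatorname{Im}\xi)\chi\partial_d\chi\big)|\psi|^2 .
\]
Letting $\chi\to1$ boundedly with $\|\nabla\chi\|_\infty\to0$ gives $\psi=0$.
\end{proof}

For all the operators we consider, the Hermite functions span a core of $H$ and of $H^*$ \cite[Proposition 7.1]{CH}. In this basis $H$ has computable entries, and each row and column has finitely many non-zero entries in known positions. So the matrix algorithms of \cite{CH} apply. In the semibounded case, the Rayleigh--Ritz method computes a strictly decreasing rational sequence with limit $\lambda_1(H)$.

\begin{remark}[Clearing denominators]\label{rem:scale}
The operator $H(bA(b\,\cdot),b^2V(b\,\cdot)-a)$ is unitarily equivalent to $b^2H(A,V)-a$. It has integer coefficients if $a\in\Z$ and $b$ is a multiple of all denominators in $A$ and $V$. In Theorem \ref{thm:sim} these denominators do not depend on $T$ or $e$.
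\end{remark}

\section{Proof of the Theorem on Simulation}\label{s:sim}

We confine the particle to a thin guide along the curve $(\sigma,\sigma^{-1},\sigma^K)$. Its cross-section consists of $k$ tangent circles, and the $j$th circle encloses the flux $2\pi\Phi_j(\sigma)$. The transverse energy is large unless all the $\Phi_j(\sigma)$ are very close to integers. In \S\ref{ss:arith} we arrange that this happens once for each $n\in\cZ$. In \S\ref{ss:cross} we compute the transverse energy, and in \S\ref{ss:op}--\S\ref{ss:res} we assemble the operator.

Throughout, $0\le e\le T$ and $T$ is sufficiently large. Constants $C,c>0$, implied constants and the threshold for $T$ do not depend on $e$, $T$ or $n$. We write $\dz{\cdot}$ for the distance to $\Z$, and $\equiv$ for congruence modulo $\Z$.

\subsection{A Diophantine equation in one real variable}\label{ss:arith}

\begin{proposition}\label{prop:arith}
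There are integers $J,k,g_1\ge2$, depending only on $D$, with the following property. For each $g\in\N$ there is $g_2\in\N$ such that, for every sufficiently large even $L$, there are $\Phi_1,\dots,\Phi_k\in\Q[T,e][\sigma,\sigma^{-1}]$, a rational constant $b_2>0$, and reals $\sigma_n$ $(n\in\cZ)$ satisfying the following, where $h=h_n$.
\begin{enumerate}
\item[(a)] $\Phi_1$ is a positive rational multiple of $\sigma^{3JL}$. For $j\ne1$ and $|\sigma|\ge T$ we have $|\Phi_j|+|\sigma\Phi_j'|\le C|\sigma|^{(3J-1)L}$.
\item[(b)] The numbers $|\sigma_n-h|$, $\dz{\Phi_2(\sigma_n)-b_2\theta_nh^{g-3L}}$ and $\dz{\Phi_j(\sigma_n)}$ $(j\neq2)$ are at most $h^{g_1-3L}$.
\item[(c)] If $|\sigma|\ge T$ and $\dz{\Phi_j(\sigma)}\le|\sigma|^{g+8-3L}$ for all $j$, then $|\sigma/\sigma_n-1|\le h^{g_2-3JL-3L}$ for some $n\in\cZ$.
\item[(d)] If $n'\in\cZ$ and $n'\ne n$, then $|\sigma_{n'}/\sigma_n-1|\ge h^{-3JL-1}$.
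\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}: A quadratic system. Evaluate the polynomials $D$, $h_n$ and $\theta_nh_n$ from $T,e,n$ by successive additions and multiplications, and introduce an unknown for each input and each intermediate result. This gives a system in unknowns $h$ and $a=(a_1,\dots,a_{m'})$ whose equations have the form
\begin{equation}\label{eq:sys}
G(a)+\gamma_1h+\gamma_2T+\gamma_3e=0,\qquad \deg G\le2 .
\end{equation}
We may take all coefficients to be even integers. The integer solutions $(h,a)$ correspond bijectively to the points $n\in\cZ$. They satisfy $h=h_n$, $a_1=\theta_nh_n$ and $|a_i|\le h^C$.

\textbf{Step 2}: Digits. Put $l_i=2^{m'+2}+2^i$ for $1\le i\le m'$, and $J=2l_{m'}$. The sums $l_i+l_j$ with $i\le j$ are distinct, $l_{m'}<2l_1$, and $J+2\le3l_1$. Put
\[
m_0=(6J)!,\qquad t=m_0\sigma^L,\qquad N=m_0h^L,\qquad F_j(t)=\frac{t^j}{2j}\quad(1\le j\le3J),
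\]
where for now $h$ is any integer with $|h|\ge T$. We write $O^*(R)$ for a quantity bounded by $|h|^CR$, where \emph{the exponent $C$ does not depend on $L$}. It depends only on $D$ in Step 3, and only on $D$ and $g$ in Step 4. Factors that depend on $L$ are absorbed because $T$ is large. For large $L$ we then have the following principle:
\begin{equation}\label{eq:vanish}
u\in\Z,\quad u=O^*(1),\quad uN^{-i}\equiv O^*(N^{-3})\ \text{ with } i\in\{1,2\}\quad\Longrightarrow\quad u=0 .
\end{equation}

Let $c_1,\dots,c_J=O^*(1)$ be integers with $c_l=0$ for $l<l_1$. Put $\varepsilon=\sum_lc_lN^{-3l}$ and $Q_l=\sum_{l'+l''=l}c_{l'}c_{l''}$. At $t=N(1+2\varepsilon)$ the binomial theorem gives
\[
F_j(t)=\frac{N^j}{2j}+N^j\varepsilon+(j-1)N^j\varepsilon^2+O^*(N^{3J-9l_1}).
\]
The error is $O^*(N^{-6})$. The first term is an integer, and so are the terms with non-negative powers of $N$ in the next two. Hence, for $1\le l\le J$,
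\begin{equation}\label{eq:read}
F_{3l}\equiv O^*(N^{-3}),\qquad F_{3l-i}\equiv\big(c_l+(3l-i-1)Q_l\big)N^{-i}+O^*(N^{-3})\quad(i=1,2).
\end{equation}

Given integers $a_i=O^*(1)$, define the digits recursively by
\begin{equation}\label{eq:rule}
c_{l_i}=a_i,\qquad c_l=-(3l-2)Q_l\quad\text{if }l\notin\{l_1,\dots,l_{m'}\},
\end{equation}
and put $\sigma(h,a)=h(1+2\varepsilon)^{1/L}$. Digits of the second kind vanish for $l<2l_1$, so they do not contribute to any $Q_l$ with $l\le J$. Thus $Q_{2l_i}=a_i^2$, $Q_{l_i+l_j}=2a_ia_j$ for $i<j$, and the other $Q_l$ vanish. By \eqref{eq:read}, at $\sigma(h,a)$ and up to errors $O^*(N^{-3})$,
\begin{equation}\label{eq:read2}
F_{3l_i-2}\equiv\frac{a_i}{N^2},\qquad F_{3(l_i+l_j)-2}\equiv-\frac{Q_{l_i+l_j}}{N^2},\qquad t^{-2}=\frac1{N^2},\qquad \sigma t^{-2}=\frac h{N^2}.
\end{equation}

\textbf{Step 3}: The fluxes. Let $\Phi_1=F_{3J}(t)$ and $\Phi_2=\sigma^{g-1}t^{3l_1-3}$. The remaining $\Phi_j$ are:
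\begin{itemize}
\item $\sigma$, and $F_{3l}(t)$ for $1\le l<J$;
\item $F_{3l-1}(t)$ for $1\le l\le J$ with $l\notin\{l_1,\dots,l_{m'}\}$;
\item for each equation \eqref{eq:sys}, the $\Z[T,e]$-linear combination of the left sides of \eqref{eq:read2} whose right sides add up to $N^{-2}$ times the left side of that equation.
\end{itemize}
Their number $k$ depends only on $D$. The parameters $T$ and $e$ multiply only $t^{-2}$, so (a) holds.

Let $\sigma_n=\sigma(h,a)$, where $(h,a)$ is the solution that corresponds to $n$. Then \eqref{eq:read}--\eqref{eq:read2} give (b), apart from the claim about $\Phi_2$. With $\gamma=3l_1-3+(g-1)/L$ we have
\[
\Phi_2(\sigma_n)=h^{g-1}N^{3l_1-3}(1+2\varepsilon)^\gamma\equiv2\gamma a_1h^{g-1}N^{-3}+h^gO^*(N^{-6}).
\]
This gives the remaining claim with $b_2=2\gamma m_0^{-3}$. If $h_{n'}\ne h_n$, then $|\sigma_{n'}-\sigma_n|\ge1/2$. If $h_{n'}=h_n$ and $n'\neq n$, then the digits differ, so the two values of $\varepsilon$ differ by at least $N^{-3J}/2$. This proves (d).

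\textbf{Step 4}: Proof of (c). Let $h$ be the integer nearest to $\sigma$. By hypothesis every $\Phi_j(\sigma)$ is $\equiv O^*(N^{-3})$. We show by induction on $l=1,\dots,J+1$ that there are integers $c_1,\dots,c_{l-1}=O^*(1)$, obeying the second rule in \eqref{eq:rule}, such that
\[
t=N(1+2\varepsilon'+2\eta),\qquad \varepsilon'=\sum_{l'<l}c_{l'}N^{-3l'},\qquad \eta=O^*(N^{-3l}).
\]
For $l=1$ this follows from the condition on the flux $\sigma$. Assume it for some $l\le J$. Then
\[
F_j(t)=F_j(N(1+2\varepsilon'))+N^j\eta\,(1+O^*(N^{-3})).
\]
The condition on $F_{3l}$, together with \eqref{eq:read} for $\varepsilon'$, gives $N^{3l}\eta=c_l+O^*(N^{-3})$ for an integer $c_l=O^*(1)$. If $l$ is not one of the $l_i$, the condition on $F_{3l-1}$ now gives $(c_l+(3l-2)Q_l)N^{-1}\equiv O^*(N^{-3})$. By \eqref{eq:vanish}, $c_l$ obeys \eqref{eq:rule}. This completes the induction.

Put $a_i=c_{l_i}$. We have shown that $\sigma/\sigma(h,a)=1+O^*(N^{-3J-3})$. So \eqref{eq:read2} also holds at $\sigma$, and \eqref{eq:vanish} shows that $(h,a)$ solves every equation \eqref{eq:sys}. Hence $h=h_n$ and $\sigma(h,a)=\sigma_n$ for some $n\in\cZ$.
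\end{proof}

\subsection{The cross-section}\label{ss:cross}

In the $(X,Y)$-plane put $p_j=X-j(X^2+Y^2)$ and $p=p_1\cdots p_k$. The circles $\mathsf C_j=\{p_j=0\}$, oriented anticlockwise, are nested and touch at the origin. In the conformal coordinate $\zeta=\xi+i\eta=1/(X+iY)$,
\begin{equation}\label{eq:inv}
p=P(\xi)|\zeta|^{-2k},\qquad P(\xi)=(\xi-1)\cdots(\xi-k),
\end{equation}
and $\mathsf C_j$ is the line $\xi=j$.

Fix an integer $M\ge2k$. There are one-forms $\alpha_1,\dots,\alpha_k$ with coefficients in $\Q[X,Y]$ such that
\begin{equation}\label{eq:alpha}
p^M\text{ divides }d\alpha_j,\qquad \oint_{\mathsf C_i}\alpha_j=2\pi\delta_{ij}.
\end{equation}
To see this, consider the $k$ functionals $b\mapsto\pi^{-1}\int p^Mb$, with the integrals taken over the $k$ discs. They take rational values on $\Q[X,Y]$, since the centres and radii are rational. They are linearly independent by Weierstrass's theorem. Choose rational polynomials $\tilde b_j$ dual to them, and put $\alpha_j=(\int_0^X2p^M\tilde b_j\,dX)\,dY$.

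For large $\tau$ define
\[
B_\tau=\{|p|<\tau^{-2k}\},\qquad w=\exp(-\tau^{8k}p^2),\qquad Z_\tau=\int_{B_\tau}w,\qquad d\mu=Z_\tau^{-1}w\,dX\,dY\ \text{ on }B_\tau .
\]
In this subsection $\|\cdot\|$ is the norm of $L^2(\mu)$, and $\langle v\rangle=\int v\,d\mu$. For $\beta\in\R^k$ let $D_\beta v=dv-iv\sum_j\beta_j\alpha_j$.

\begin{proposition}\label{prop:cross}
There are computable reals $\kappa_1,\kappa_2>0$ such that the following hold for large $\tau$ and all smooth $v$ on $B_\tau$ with $v$ and $dv$ bounded. In \textup{(c)} and \textup{(d)} we take $\beta=(\beta_1,\beta_2,0,\dots,0)$ and write $\mathcal Q=\kappa_1\beta_1^2+\kappa_2\beta_2^2$.
\begin{enumerate}
\item[(a)] $\|D_\beta v\|\ge c\tau^{-2k-4}\big(\max_j\dz{\beta_j}-C|\beta|\tau^{-M}\big)\|v\|$ for all $\beta\in\R^k$.
\item[(b)] There are smooth $U_j:B_\tau\to S^1$ with $|\alpha_j+iU_j^{-1}dU_j|\le C\tau^{-M}$.
\item[(c)] There are real locally Lipschitz functions $f_1,f_2$, independent of $\beta$, with $\|f_j\|\le C\tau^4$ and
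\[
\|\beta_1(\alpha_1-df_1)+\beta_2(\alpha_2-df_2)\|^2\le(1+C/\tau)\,\tau^{6-4k}\mathcal Q .
\]
\item[(d)] If $|\beta|\le\tau^{-2k-4}$, then
\[
\tau^{6-4k}\mathcal Q\,|\langle v\rangle|^2+\tau^{-4k-3}\|v-\langle v\rangle\|^2\le(1+C/\tau)\|D_\beta v\|^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}: The mass. Write $(X,Y)=\xi^{-1}\cos\vartheta\,(\cos\vartheta,\sin\vartheta)$ with $|\vartheta|<\pi/2$. The area element is $|\xi|^{-3}\cos^2\vartheta\,d\xi\,d\vartheta$, and $p=\xi^{-2k}P(\xi)\cos^{2k}\vartheta$. Substituting $u=\cos\vartheta$ shows that, uniformly in $a>0$,
\[
\int_{-\pi/2}^{\pi/2}\cos^2\vartheta\,e^{-a\cos^{4k}\vartheta}d\vartheta=I_0a^{-3/(4k)}+O(a^{-7/(8k)}),\qquad I_0=2\int_0^\infty u^2e^{-u^{4k}}du .
\]
Take $a=\tau^{8k}\xi^{-4k}P^2$. The functions $|P|^{-3/(2k)}$ and $|\xi|^{1/2}|P|^{-7/(4k)}$ are integrable, and the integral of $w$ outside $B_\tau$ is exponentially small. Hence
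\begin{equation}\label{eq:mass}
Z_\tau=\mathfrak m\,\tau^{-6}(1+O(1/\tau)),\qquad \mathfrak m=I_0\int_\R|P|^{-3/(2k)}d\xi .
\end{equation}
For $j=1,2$ define
\[
\varrho_j=\oint_{\mathsf C_j}|\nabla p|\,dl=|P'(j)|\int_\R\frac{d\eta}{(j^2+\eta^2)^k},\qquad \kappa_j=\frac{4\pi^{5/2}}{\mathfrak m\varrho_j}.
\]
The two formulas for $\varrho_j$ agree by conformal invariance. All these integrals have explicit tails and singularities, so $\kappa_j$ is computable.

\textbf{Step 2}: A Poincar\'e inequality. We claim that, for locally Lipschitz $v$,
\begin{equation}\label{eq:poinc}
\|v-\langle v\rangle\|\le C\tau^4\|dv\| .
\end{equation}
Let $R=\tau^4$ and let $\mathsf D$ be the disc $|X+iY|\le1/R$. It lies in $B_\tau$, and $w\ge c$ on it. By \eqref{eq:inv}, $|p|$ decreases as $|\eta|$ increases with $\xi$ fixed. So this motion stays in $B_\tau$ and increases $w$. If $\xi+i\eta\in B_\tau\setminus\mathsf D$, $\eta\ge0$ and $\eta'\in[R,2R]$, it follows that
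\[
(|v|^2w)(\xi,\eta)\le2|v(\xi,\eta')|^2+4R\int_\eta^{2R}(|\partial_\eta v|^2w)(\xi,u)\,du .
\]
The case $\eta\le0$ is symmetric. Average over $\eta'$ and integrate over $(\xi,\eta)$. The Dirichlet integral is conformally invariant. Also $dX\,dY=|\zeta|^{-4}d\xi\,d\eta$, where $|\zeta|\ge c$ on $B_\tau$ and $R\le|\xi+i\eta'|\le3R$. Therefore
\[
\int_{B_\tau}|v|^2w\le CR^4\int_{\mathsf D}|v|^2+CR^2\int_{B_\tau}|dv|^2w .
\]
Apply this to $v$ minus its average over $\mathsf D$, and use the Poincar\'e inequality on $\mathsf D$. This proves \eqref{eq:poinc}. The argument also shows that $B_\tau$ is connected.

\textbf{Step 3}: Proof of (a). Let $S$ be the annulus of points within $\tau^{-4k}$ of $\mathsf C_j$. Then $S\subset B_\tau$, $c\le w\le1$ on $S$, and $\mu(S)\ge c\tau^{-4k}$. By \eqref{eq:alpha}, the circulation of $\sum\beta_i\alpha_i$ on each concentric circle in $S$ is $2\pi\beta_j+O(|\beta|\tau^{-M})$. Put $\epsilon=(\dz{\beta_j}-C|\beta|\tau^{-M})_+$. Fourier series on these circles give $\epsilon^2\int_S|v|^2d\mu\le C\|D_\beta v\|^2$. Applying \eqref{eq:poinc} to $|v|$ and using the diamagnetic inequality $|d|v||\le|D_\beta v|$, we also get
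\[
\|v\|^2\le C\tau^{4k}\Big(\int_S|v|^2d\mu+\tau^8\|D_\beta v\|^2\Big).
\]
Since $\epsilon\le1$, these two inequalities give (a).

\textbf{Step 4}: Proof of (b). The complement of $B_\tau$ in the Riemann sphere is $\{|\zeta|^{2k}\le\tau^{2k}|P(\xi)|\}$. Each of its non-empty vertical sections is a segment centred on the real axis. For large $\tau$ it meets that axis in $k+1$ intervals, separated by the points $1,\dots,k$. So it has $k+1$ components, and $\mathsf C_1,\dots,\mathsf C_k$ form a basis of $H_1(B_\tau;\Z)$.

Cut $d\alpha_j$ off smoothly to $\{|p|\le2\tau^{-2k}\}$, leaving it unchanged on $B_\tau$. The result is $O(\tau^{-M})$ and is supported in a fixed disc. The Biot--Savart formula gives a smooth primitive $\gamma_j=O(\tau^{-M})$. Then $\alpha_j-\gamma_j$ is closed on $B_\tau$, with periods $2\pi\delta_{ij}+O(\tau^{-M})$. Add to $\gamma_j$ multiples, of size $O(\tau^{-M})$, of the angle forms in the $(X,Y)$-plane about the points $\zeta=l+\frac12$, $1\le l\le k$, so that the periods become exactly $2\pi\delta_{ij}$. Now put $U_j=\exp(i\int(\alpha_j-\gamma_j))$.

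\textbf{Step 5}: Proof of (c). On the part of $B_\tau$ where $|\xi-j|\le1/2$ and $|\eta|<\tau^{1/2}$, formula \eqref{eq:inv} gives $|\xi-j|\le C\tau^{-k}$ and
\[
p=P'(j)(\xi-j)(j^2+\eta^2)^{-k}(1+O(1/\tau)).
\]
Let $\Theta_j$ be a constant multiple of $(j^2+\eta^2)^{-k}d\eta$ on this part and zero on the rest of $B_\tau$, normalised to have period $2\pi$ on $\mathsf C_j$. It is locally the differential of a Lipschitz function, and its other periods vanish. A Gaussian integration in $\xi$ gives
\[
\int_{B_\tau}|\Theta_j|^2w\le(1+C/\tau)\,4\pi^{5/2}\tau^{-4k}/\varrho_j .
\]
By \eqref{eq:mass}, $\|\Theta_j\|^2\le(1+C/\tau)\kappa_j\tau^{6-4k}$. The closed form $\alpha_j-\gamma_j-\Theta_j$ has no periods, so it equals $df_j$ for some $f_j$ with $\langle f_j\rangle=0$. By \eqref{eq:poinc}, $\|f_j\|\le C\tau^4$. Since $\Theta_1$ and $\Theta_2$ have disjoint supports and $M\ge2k$, (c) follows.

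\textbf{Step 6}: Proof of (d). We test $D_\beta v$ against currents that circulate around $\mathsf C_1$ and $\mathsf C_2$. For $j=1,2$ put
\[
q_j=\big((p/p_j)^2+\tau^{-2}\big)^{1/2},\qquad G_j=p_jq_j,\qquad \Psi_j=\Psi(\tau^{4k}G_j).
\]
Here $\Psi$ increases from $0$ to $1$ on $[-\tau,\tau]$, with $\Psi'(u)$ proportional to $e^{-u^2}$, and is constant on each side of this interval. Thus $\Psi_j$ is a Lipschitz approximation to the indicator function of the $j$th disc. We have $|p|\le|G_j|$. So $d\Psi_j$ is supported in a compact subset of $B_\tau$, on which $|p_j|\le\tau^{2-4k}$.

Note that $|\nabla p_j|=1$ on $\mathsf C_j$, $|\nabla q_j|\le C$ and $q_j\ge1/\tau$. Hence, on the support of $d\Psi_j$, both $q_j$ and $|\nabla G_j|$ are within a factor $1+O(1/\tau)$ of the value of $q_j$ at the nearest point of $\mathsf C_j$. Integrating first across the circle,
\begin{align*}
\int\frac{|d\Psi_j|^2}{w}&\le(1+C/\tau)\frac{\tau^{8k}}\pi\int_{\operatorname{supp}d\Psi_j}e^{-\tau^{8k}G_j^2}|\nabla G_j|^2\\
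&\le(1+C/\tau)\frac{\tau^{4k}}{\sqrt\pi}\oint_{\mathsf C_j}q_j\,dl\le(1+C/\tau)\frac{\tau^{4k}\varrho_j}{\sqrt\pi}.
\end{align*}
Since $p_1-p_2=X^2+Y^2$, the two supports overlap only within $C/\tau$ of the origin. The same calculation bounds the contribution of that region by $C\tau^{4k-1}$. So $\Psi_*=\kappa_1\beta_1\Psi_1+\kappa_2\beta_2\Psi_2$ satisfies
\[
Z_\tau\int|d\Psi_*|^2/w\le(1+C/\tau)\,4\pi^2\tau^{4k-6}\mathcal Q .
\]

By Stokes' theorem, $\int dv\wedge d\Psi_*=0$ and $\int\alpha_i\wedge d\Psi_j=\int\Psi_j\,d\alpha_i=2\pi\delta_{ij}+O(\tau^{-M})$. With $v^\perp=v-\langle v\rangle$ this gives
\[
i\int D_\beta v\wedge d\Psi_*=2\pi\mathcal Q\langle v\rangle(1+O(\tau^{-M}))+\int v^\perp(\beta_1\alpha_1+\beta_2\alpha_2)\wedge d\Psi_* .
\]
The Cauchy--Schwarz inequality now yields
\[
\tau^{3-2k}\mathcal Q^{1/2}|\langle v\rangle|\le(1+C/\tau)\|D_\beta v\|+C|\beta|\,\|v^\perp\| .
\]
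By \eqref{eq:poinc} and the bound on $|\beta|$, we have $\|v^\perp\|\le C\tau^4(\|D_\beta v\|+|\beta||\langle v\rangle|)$. Substituting this and absorbing small terms, we obtain first $\tau^{3-2k}\mathcal Q^{1/2}|\langle v\rangle|\le(1+C/\tau)\|D_\beta v\|$, and then $\|v^\perp\|\le C\tau^{2k+1}\|D_\beta v\|$. Together these give (d).
\end{proof}

\subsection{Construction of the operator}\label{ss:op}

Fix an odd $g\ge g_1+2k$ and the corresponding $g_2$. Then fix an even $L$ that is large compared with $J,k,g,g_2$, and put
\[
K=3JL+3L-g+2\nu,\qquad r=3L-g+2k-3,\qquad M=3JL+3L .
\]
Since $K$ is odd, on $\{z\ne0\}$ we may define
\[
\sigma=z^{1/K},\qquad X=\sigma^r(x-\sigma),\qquad Y=\sigma^r(y-\sigma^{-1}).
\]
We use $(X,Y,z)$ as coordinates, so that $d\bx=\sigma^{-2r}dX\,dY\,dz$. For bounded $X,Y$, the derivatives $\partial_zX$ and $\partial_zY$ are $O(|\sigma|^{r+1-K})$. Hence a covector $\varpi=\varpi_\perp+\varpi_zdz$, where $\varpi_\perp$ is a covector in the $(X,Y)$-plane, has Euclidean length satisfying
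\begin{equation}\label{eq:metric}
|\varpi|^2_{\R^3}=(1+O(1/|\sigma|))\big(\sigma^{2r}|\varpi_\perp|^2+|\varpi_z|^2\big).
\end{equation}
We would like to use
\[
f^\circ=\tfrac12\sigma^{8k}p(X,Y)^2,\qquad A^\circ=\sum_j\Phi_j(\sigma)\,\alpha_j,\qquad S_2^\circ=\sigma^{3k}p(X,Y),
\]
where $\alpha_j$ is pulled back by $(X,Y)$. These are not polynomials in $\bx$, but near the guide they can be approximated by polynomials to any order.

Put $u_1=xy-1$, $u_2=y^Kz-1$ and $S_1=16(1+x^2)(u_1^2+u_2^2)$. On $\{S_1\le1\}$ we have
\[
\sigma=x(1+u_1)^{-1}(1+u_2)^{1/K},\qquad \sigma^{-1}=y(1+u_2)^{-1/K}.
\]
On this set $|x|$ and $1/|y|$ are within a factor $2$ of $|\sigma|$, and $|u_i|\le1/|\sigma|$. Replace the functions of $u_1,u_2$ in these two formulas by their Taylor polynomials, and substitute the results for $\sigma^{\pm1}$ everywhere, including in $X$ and $Y$. This turns $f^\circ,A^\circ,S_2^\circ$ into $f,A,S_2$, with coefficients in $\Q[T,e,\bx]$. On $\{S_1\le1,\ |\sigma|\ge T\}$ every quantity involved is bounded by a fixed power of $|\sigma|$. The Taylor remainders and their gradients are bounded by any prescribed negative power once the order is high enough. We choose the order so that
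\begin{equation}\label{eq:approx}
|f-f^\circ|+|A-A^\circ|+|S_2-S_2^\circ|\le1/|\sigma|\qquad\text{on }\{S_1\le1,\ |\sigma|\ge T\}.
\end{equation}
This set contains all points with $|\sigma|\ge T$ and $|X|,|Y|\le2$, because $S_1=O(|\sigma|^{4-2r})$ there. Finally define
\[
W=T^3y^2+T(1+x^2+z^2)\big(S_1^{K+1}+S_2^{2K+2}\big),\qquad V=|\nabla f|^2-\Delta f+W .
\]
For compactly supported Lipschitz $\psi=e^{-f}u$, integration by parts shows that the form of $H+1$ is
\begin{equation}\label{eq:form}
\mathfrak q[\psi]=\int\big(|du-iAu|^2+(1+W)|u|^2\big)e^{-2f}d\bx .
\end{equation}
In particular $H\ge0$.

Let $\mathcal T=\{|\sigma|\ge T,\ |p(X,Y)|\le2|\sigma|^{-3k}\}$. Then
\begin{equation}\label{eq:W}
W\ge T/4\ \text{ outside }\mathcal T,\qquad W\to\infty\ \text{ as }|\bx|\to\infty\text{ outside }\mathcal T .
\end{equation}
Indeed, if $S_1>1$ or $|S_2|>1$, then $W\ge T(1+|\bx|^2)$. By \eqref{eq:approx}, any other point outside $\mathcal T$ has $|\sigma|<T$. At such points $x$ and $z$ are bounded, and $W\ge T^3y^2\ge T/4$.

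\subsection{The resolvent}\label{ss:res}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
For $n\in\cZ$ write $h=h_n$ and put
\[
z_n=\sigma_n^K,\qquad \ell_n=h^{g_2+3},\qquad \cC_n=\{|z-z_n|<\ell_n,\ (X,Y)\in B_h\}.
\]
We call $\cC_n$ a cell. By Proposition \ref{prop:arith}(d), every other $z_{n'}$ is at distance at least $ch^{3L-g-1}$ from $z_n$. So the slabs $|z-z_n|<\ell_n$ are disjoint. In the $n$th slab $\sigma=h(1+O(h^{-L}))$, and $\mathcal T$ is contained in $\cC_n$. Let $\mathfrak q_n$ be the integral \eqref{eq:form} taken over $\cC_n$.

\textbf{Step 1}: Away from the cells. Suppose that $z$ lies in no slab and $\tau=|\sigma|\ge T$. By Proposition \ref{prop:arith}(c), $\dz{\Phi_j(\sigma)}>\tau^{g+8-3L}$ for some $j$. Apply Proposition \ref{prop:cross}(a) with $\beta=\Phi(\sigma)$, noting that $|\beta|\tau^{-M}\le C\tau^{-3L}$. By \eqref{eq:metric} and \eqref{eq:approx}, the integral \eqref{eq:form} over the slice $(X,Y)\in B_\tau$ is at least
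\[
c\,\tau^{2r}\,\tau^{-4k-8}\,\tau^{2(g+8-3L)}=c\tau^2
\]
times the integral of $|\psi|^2$ over that slice. Every point outside these slices and the cells lies outside $\mathcal T$. With \eqref{eq:W}, this gives a function $W_*\ge T/4$, tending to infinity at infinity, such that
\begin{equation}\label{eq:split}
\mathfrak q[\psi]\ge\sum_n\mathfrak q_n[\psi]+\int_{\R^3\setminus\bigcup\cC_n}W_*|\psi|^2,\qquad\psi\in C_0^\infty(\R^3).
\end{equation}

\textbf{Step 2}: The form on a cell. Use the notation of \S\ref{ss:cross} with $\tau=h$, and put $s=z-z_n$. By Proposition \ref{prop:arith}(a), $d\Phi_1/dz=b_1\sigma^{g-3L-2\nu}$ for a rational constant $b_1>0$, and $d\Phi_j/dz=O(h^{g-4L})$ for $j\neq1$. Let $N_j$ be the integer nearest to $\Phi_j(\sigma_n)$. By Proposition \ref{prop:arith}(b), throughout the cell
\[
\Phi_j(\sigma)-N_j=\beta_j(s)+O(h^{g_1-3L}),\qquad \beta(s)=h^{g-3L}\,(b_1h^{-2\nu}s,\ b_2\theta_n,\ 0,\dots,0).
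\]
Since $L$ is large and $|\theta_n|\le h$, we have $|\beta(s)|+|\beta'(s)|\le h^{-2k-4}$. Let $U=\prod_jU_j^{N_j}$. By \eqref{eq:metric}, \eqref{eq:approx} and Proposition \ref{prop:cross}(b),
\[
\Big|A+iU^{-1}dU-\sum_j\beta_j(s)\alpha_j\Big|_{\R^3}\le C/h+Ch^r\big(h^{g_1-3L}+h^{3JL-M}\big)\le C/h .
\]
Also $e^{-2f}d\bx=\rho\,Z_hh^{-2r}d\mu\,ds$, where $\rho=1+O(1/h)$. Write $\psi=e^{-f}Uh^rZ_h^{-1/2}v$. Then $\psi\mapsto\rho^{1/2}v$ is unitary from $L^2(\cC_n)$ onto $L^2(d\mu\,ds)$, and
\begin{equation}\label{eq:cell}
\mathfrak q_n[\psi]=(1+O(1/h))\iint\Big(|\partial_sv|^2+h^{2r}|D_{\beta(s)}v|^2+(1+W)|v|^2\Big)d\mu\,ds .
\end{equation}
Let $\cJ_n\varphi$ be the function $\psi$ for which $\rho^{1/2}v=\varphi(s)$. This is a partial isometry with the required initial space and intertwining property. Put $\omega=2b_1\sqrt{\kappa_1}$ and $\kappa=b_2^2\kappa_2$. The choice of $r$ gives
\begin{equation}\label{eq:pot}
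h^{2r}h^{6-4k}\big(\kappa_1\beta_1(s)^2+\kappa_2\beta_2(s)^2\big)=\frac{\omega^2s^2}{4h^{4\nu}}+\kappa\theta_n^2 .
\end{equation}

The potential $W$ is small on average: for each $s$,
\begin{equation}\label{eq:Wsmall}
\int W\,d\mu\le Ch^{-1/2}.
\end{equation}
Indeed, $h\ge T^2$ gives $T^3y^2\le Ch^{-1/2}$ and $T(1+x^2+z^2)\le Ch^{2K+1/2}$. We have $S_1\le h^{-2}$ on the whole cell, and $|S_2|\le C/h$ where $|p|\le h^{-3k-1}$. On the remaining set $|S_2|\le Ch^k$, and the $\mu$-measure of that set is smaller than any power of $1/h$.

\textbf{Step 3}: Comparison with the oscillator. Let $\mathfrak o$ be the form of $O_n+1$. Fix $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and put $\chi_n(s)=\chi(s/\ell_n)$. Since $\ell_n\ge h^3$, we have $|\chi_n'|\le C/h$, and the potential \eqref{eq:pot} is at least $ch^2$ wherever $\chi_n\ne1$.

Given $\psi\in C_0^\infty(\R^3)$, put $\varphi(s)=\chi_n(s)\langle v(s,\cdot)\rangle$. Proposition \ref{prop:cross}(d), \eqref{eq:cell} and \eqref{eq:pot} give
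\begin{equation}\label{eq:down}
\mathfrak o[\varphi]\le(1+C/h)\,\mathfrak q_n[\psi],\qquad \|\psi-\cJ_n\varphi\|_{L^2(\cC_n)}\le(C/h)\,\mathfrak q_n[\psi]^{1/2}.
\end{equation}
Conversely, given $\varphi\in C_0^\infty(\R)$, let $\psi$ correspond to
\[
v=\chi_n(s)\,\varphi(s)\,\chi(h^{2k}p)\,\exp\big(i\beta_1(s)f_1+i\beta_2f_2\big).
\]
This function is Lipschitz and compactly supported in the cell. The cut-off in $p$ causes errors smaller than any power of $1/h$. The phase and its $s$-derivative have $L^2(\mu)$-norm $O(1/h)$. So Proposition \ref{prop:cross}(c) and \eqref{eq:cell}--\eqref{eq:Wsmall} give
\begin{equation}\label{eq:up}
\mathfrak q_n[\psi]\le(1+Ch^{-1/2})\,\mathfrak o[\varphi],\qquad \|\psi-\cJ_n\varphi\|\le(C/h)\,\mathfrak o[\varphi]^{1/2}.
\end{equation}

For $F\in L^2(\cC_n)$, let $\mathcal S_n^+(F)$ be the supremum of $|\langle F,\psi\rangle|^2/\mathfrak q_n[\psi]$ over $\psi\in C_0^\infty(\R^3)$. Let $\mathcal S_n^-(F)$ be the supremum over Lipschitz functions compactly supported in $\cC_n$. Put
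\[
\mathcal S_n(F)=\sup_\varphi\frac{|\langle F,\cJ_n\varphi\rangle|^2}{\mathfrak o[\varphi]}=\langle\cJ_n(O_n+1)^{-1}\cJ_n^*F,F\rangle\le\|F\|^2 .
\]
By \eqref{eq:down} and \eqref{eq:up},
\[
\mathcal S_n^+(F)\le\mathcal S_n(F)+Ch^{-1/2}\|F\|^2,\qquad \mathcal S_n^-(F)\ge\mathcal S_n(F)-Ch^{-1/2}\|F\|^2 .
\]

\textbf{Step 4}: Conclusion. For $F\in L^2(\R^3)$ we have $\langle(H+1)^{-1}F,F\rangle=\sup_\psi(2\operatorname{Re}\langle F,\psi\rangle-\mathfrak q[\psi])$. Using functions supported in the cells for a lower bound, and \eqref{eq:split} for an upper bound, we find
\[
\sum_n\mathcal S_n^-(1_{\cC_n}F)\le\langle(H+1)^{-1}F,F\rangle\le\sum_n\mathcal S_n^+(1_{\cC_n}F)+\int_{\R^3\setminus\bigcup\cC_n}\frac{|F|^2}{W_*}.
\]
Hence $\pm\mathcal E\le\delta'$, where $\delta'=Ch_n^{-1/2}$ on $\cC_n$ and $\delta'=1/W_*$ elsewhere. This implies the stated bound. Since $\delta'$ vanishes at infinity, $\|1_{|\bx|>R}\,\mathcal E\,1_{|\bx|>R}\|\to0$ as $R\to\infty$. Each $1_{|\bx|\le R}\,\mathcal E$ is compact, by Rellich's theorem and because a ball meets finitely many cells. As $\mathcal E$ is self-adjoint, it is compact.
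\end{proof}

\section{Proofs of the Theorems on the Spectral Gap, Ground State Energies and Essential Spectra}\label{s:gap}

Let $\cP_1,\cP_2,\dots$ be the standard list of c.e.\ subsets of $\N^2$. By Theorem \ref{thm:dprm} and the four squares theorem, there is an integer polynomial $D_0(e,n)$ such that the integer solutions $n$ of $D_0(e,n)=0$ project onto $\cP_e$ under $n\mapsto(n_1,n_2)$. When we invoke Theorem \ref{thm:ff}, we choose $D_0$ so that this projection has finite fibres. Put
\begin{equation}\label{eq:D}
D=D_0\cdot\big((n_1-1)^2+n_2^2+\dots+n_m^2\big).
\end{equation}
This adds the single solution $n_*=(1,0,\dots,0)$, which has $\theta_{n_*}=1$.

In this section we apply Theorem \ref{thm:sim} to $D$ with $\nu=0$. The constants $\kappa,\omega,C_0$ are now fixed, so our programs may use them. Put
\[
E(\theta)=\omega/2+\kappa\theta^2,\qquad E_*=E(1),\qquad \epsilon=\min\{\kappa,\omega\}/4 .
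\]
The eigenvalues of $O_n$ are $E(\theta_n)+j\omega$, $j\ge0$. Compressing $(O_n+1)^{-1}$ to $L^2(-\ell_n,\ell_n)$ does not increase its eigenvalues, and changes them by $O(1/\ell_n)$. Weyl's theorem on compact perturbations therefore gives
\begin{equation}\label{eq:ess}
\Spe(H)=\{\text{cluster points of the family }E(\theta_n)+j\omega,\ \ n\in\cZ,\ j\ge0\}.
\end{equation}
For rational $\alpha>\omega/2$ define
\[
\cP(\alpha)=\Big\{(n_1,n_2)\in\N^2:\ \frac1{1+E(\theta_n)}+\frac{C_0}{n_2}<\frac1{1+\alpha}\Big\}.
\]
This set is c.e., uniformly in $\alpha$. Let $H^e$ be the operator of Theorem \ref{thm:sim} with $T=T_1+e$, where $T_1$ is a large fixed integer. Its coefficients are computable from $e$, and its degree is bounded.

\begin{lemma}\label{lem:fill}
Let $\mathcal A$ be a set of rationals greater than $\omega/2$, and let $a=\inf\mathcal A$, with $\inf\emptyset=\infty$. If $\cP_e=\bigcup_{\alpha\in\mathcal A}\cP(\alpha)$, then $[a,\infty)\subset\Sp(H^e)$ and
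\[
\min\{a,E_*-\epsilon\}\le\lambda_1(H^e)\le E_*+\epsilon,\qquad \lambda_2(H^e)\ge\min\{a,E_*+\omega-\epsilon\}.
\]
\end{lemma}

\begin{proof}
Every $E>a$ is a limit of values $E(\theta_n)$ with $(n_1,n_2)\in\cP_e$ and $n_2\to\infty$. So \eqref{eq:ess} gives the inclusion.

The resolvent lies between the two block diagonal operators $\sum\cJ_n(O_n+1)^{-1}\cJ_n^*\pm\delta$. In the upper one, each block with $n\ne n_*$ has norm at most $1/(1+a)$, because $h_n^{1/2}\ge n_2$. The block outside the cells has norm at most $C_0/T$. In both operators, the two largest eigenvalues of the block of $n_*$ are $(1+E_*)^{-1}+O(1/T)$ and $(1+E_*+\omega)^{-1}+O(1/T)$. If $T_1$ is large, the min-max principle gives the inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Fix a rational $\alpha_0\in(\omega/2,E_*-2\epsilon)$. In each of the first three steps we compute an index $e$ from $q$ by describing how to enumerate $\mathcal A$. The required operator is $b^2(H^e-\alpha_0)$, realised as in Remark \ref{rem:scale}, where $b$ is fixed with $b^2\alpha_0\in\Z$ and $b^2\epsilon\ge1$.

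\textbf{Step 1}: Proof of (1). Put $\alpha_0$ into $\mathcal A$ as soon as an element of $\mathsf W_q$ appears. If this happens, Lemma \ref{lem:fill} gives $\Sp(H^e)=[\alpha_0,\infty)$. Otherwise it gives $\lambda_1\ge\alpha_0+\epsilon$ and $\lambda_2-\lambda_1\ge2\epsilon$.

\textbf{Step 2}: Proof of (2). By the recursion theorem the program may use its own index $e$. It computes rationals $r_1>r_2>\cdots$ converging to $\lambda_1=\lambda_1(H^e)$. This is possible because $H^e\ge0$ for every $e$. When the $j$th distinct element of $\mathsf W_q$ appears, it puts $\max\{r_j,\alpha_0\}$ into $\mathcal A$. Lemma \ref{lem:fill} gives $\lambda_1\ge\alpha_0$, so this maximum is always $r_j$.

If $\mathsf W_q$ is finite, then $a>\lambda_1$. Also $E_*+\omega-\epsilon>\lambda_1$, and hence $\lambda_2>\lambda_1$. If $\mathsf W_q$ is infinite, then $a=\lambda_1$ and $\Sp(H^e)=[\lambda_1,\infty)$.

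\textbf{Step 3}: Proof of (3). Take $\mathcal A=\{\alpha_0+1/j:j\in\mathsf W_q\}$. By Lemma \ref{lem:fill}, $\alpha_0\in\Sp(H^e)$ exactly when $\mathsf W_q$ is infinite.

\textbf{Step 4}: The classifications. By (2) and (3), a one-limit algorithm for any of the three questions would compute in the limit whether $\mathsf W_q$ is finite. This is impossible. The upper bounds follow from \cite[Theorems 3.10 and 3.13]{CH}, applied in the Hermite basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}]
Clearly (3) implies (2), and (2) implies (1) by the Rayleigh--Ritz method. Assume (1). Choose $b$ large as in Remark \ref{rem:scale}, and $a'\in\Z$, so that $\alpha'=(\alpha+a')/b^2$ lies in $(\omega/2,E_*-\epsilon)$. The set $\mathcal A$ of rationals greater than $\alpha'$ is c.e. Lemma \ref{lem:fill} gives $\Sp(H^e)=[\alpha',\infty)$, so $b^2H^e-a'$ has spectrum $[\alpha,\infty)$.
\end{proof}

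\begin{proof}[Proof of Theorem \ref{thm:ess}]
Assume (1), and let $(E_j)$ be the sequence. By Remark \ref{rem:scale} we may assume that all the $E_j$, and $\Lambda$, lie in a compact subinterval of $(\omega/2,3\omega/2)$. For each $j$ compute a positive integer within $2$ of $(1+j^2)\sqrt{(E_j-\omega/2)/\kappa}$. Take this as $n_1$ and take $n_2=j$, so that $E(\theta_n)-E_j\to0$. Let $\cP_e$ be the set of these pairs. By Theorem \ref{thm:ff}, each pair comes from a finite, non-zero number of points $n\in\cZ$. So \eqref{eq:ess} gives $\Spe(H^e)=\mathcal K+\{0,\omega,2\omega,\dots\}$, which implies (2).

Assume (2). Choose an interval $I\subset(-\infty,\Lambda)$, compact with rational endpoints, whose interior contains $\mathcal K$. Enumerate without repetition the pairs $(E,j)$, with $E\in I\cap2^{-j}\Z$, for which $\|(H-E)\psi\|<2^{1-j}$ on the unit sphere of some $j$-dimensional space spanned by Hermite combinations with coefficients in $\Q+i\Q$. Each $j$ occurs finitely often. Since the Hermite functions span a core, Weyl's criterion shows that the cluster set of the listed numbers $E$ is $\Spe(H)\cap I=\mathcal K$.
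\end{proof}

\section{Proof of the Theorem on Computing Spectra}\label{s:spec}

\subsection{Construction of algorithms}

The inclusion $\{\Sp,\OS\}\in\Sigma_1^A$ is \cite[Theorem 3.8]{CH} in the Hermite basis. For $H\in\OC$, the same theorem computes the pseudospectrum $\Sp_{1/n}(H)$ in one limit, uniformly in $n$ and without a resolvent bound. These closed sets decrease to $\Sp(H)$, so they converge to it in $d_{\rm AW}$. Thus $\{\Sp,\OC\}\in\Pi_2^A$.

\begin{proof}[Proof that $\{\Sp,\OV\}\in\Delta_1^A$]
Tarski's procedure finds an integer lower bound for $V$, so we may assume $V\ge0$. Put $R=(H+1)^{-1}$. We first show that $\|F(R)\|$ can be computed to any accuracy for every rational polynomial $F$ with $F(0)=0$. In this proof all constants are computable from the data.

\textbf{Step 1}: Localisation. Since $V\ge0$, we have $\|\Pi R\|\le1$. For $\xi\in\R^d$, conjugation by $e^{i\xi\cdot x}$ replaces $\Pi$ by $\Pi+\xi$, and so changes $H$ by $\xi\cdot(\Pi+\xi)+\xi\cdot\Pi$. By the resolvent identity it changes $R$ by at most $2|\xi|$ in norm. It therefore changes $S=F(R)$ by at most $C_F|\xi|$.

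Let $Q=[-\rho,\rho]^d$, let $\chi=\rho^{-d/2}1_Q\prod_j\cos(\pi x_j/(2\rho))$, and put $\chi_a=\chi(\cdot-a)$. Plancherel's theorem in $a$ gives
\[
\int\chi_aS\chi_a\,da=\int|\hat\chi(\xi)|^2e^{i\xi\cdot x}Se^{-i\xi\cdot x}d\xi .
\]
The right side is within $C_F\|\nabla\chi\|$ of $S$. Since $\int\chi_a^2\,da=1$, we conclude that
\begin{equation}\label{eq:local}
0\le\|S\|-\sup_a\|1_{Q+a}S1_{Q+a}\|\le\frac{\pi\sqrt d\,C_F}{2\rho}.
\end{equation}
Fix an integer $\rho$ that makes this error small.

Let $m$ bound the degrees of $V$ and of $dA$. Consider the finite-dimensional space of pairs $c=(V_c,B_c)$, where $V_c$ is a polynomial and $B_c$ is a closed two-form, both of degree at most $m$. Let $A_c$ be the potential of $B_c$ in the Poincar\'e gauge, which is linear in $c$. Let $\mathcal X$ be the closure of the set of translates of $(V,dA)$. This set is semialgebraic, with a computable description, and $V_c\ge0$ for $c\in\mathcal X$. Write $H_c=H(A_c,V_c)$ and $R_c=(H_c+1)^{-1}$. By translation and gauge invariance, the supremum in \eqref{eq:local} is the supremum over translates $c$ of
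\[
\mathcal N(c)=\|1_QF(R_c)1_Q\| .
\]

\textbf{Step 2}: Large patches are negligible. We claim that
\begin{equation}\label{eq:kohn}
\mathcal N(c)\le C|c|^{-2^{-m}}\qquad(c\in\mathcal X,\ |c|\ge1).
\end{equation}
Let $\psi\in C_0^\infty$ satisfy $\langle(H_c+1)\psi,\psi\rangle\le1$, and let $\phi$ be a Lipschitz cut-off that equals $1$ on $Q$ and is supported in $2Q$. Among $V_c$ and the components of $B_c$, take the polynomial with the largest coefficient, and divide it by $|c|$ to obtain $P$. All derivatives of $P$ are bounded by $C$ on $2Q$, and $\sum_\gamma|\partial^\gamma P|^2\ge1/C$ on $Q$.

We have $\|\phi P\psi\|^2\le C/|c|$. If $P$ comes from $V_c$, this follows from $\phi^2P^2\le CV_c/|c|$. If $P$ comes from $B_c$, then $|c|P=\pm i[\Pi_j,\Pi_l]$ for some $j,l$, and
\[
|c|\,\|\phi P\psi\|^2\le\|\Pi_l\psi\|\,\|\Pi_j(\phi^2P\psi)\|+\|\Pi_j\psi\|\,\|\Pi_l(\phi^2P\psi)\|\le C .
\]
For any derivative $P'$ of $P$, the inequality $|\partial_j|\psi|^2|\le2|\psi||\Pi_j\psi|$ gives
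\[
\|\phi(\partial_jP')\psi\|^2=-\int P'\,\partial_j\big(\phi^2(\partial_jP')|\psi|^2\big)\le C\|\phi P'\psi\| .
\]
Iterating at most $m$ times and summing over all derivatives, we get $\|1_Q\psi\|^2\le C|c|^{-2^{-m}}$. This bounds $\|1_QR_c^{1/2}\|^2$, and \eqref{eq:kohn} follows because $F(0)=0$. We may therefore restrict to a compact set $\mathcal X'=\mathcal X\cap\{|c|\le\rho'\}$, with $\rho'$ computable, that contains $(V,dA)$.

\textbf{Step 3}: Bounded patches. The map $R_c:L^2(\R^d)\to H^1(Q)$ has norm at most $2+\sup_Q|A_c|$. Hence we can compute finitely many Neumann eigenfunctions $e_1,\dots,e_N$ of $Q$, extended by zero, such that the norm of the matrix $\langle F(R_c)e_i,e_j\rangle$ approximates $\mathcal N(c)$ uniformly on $\mathcal X'$.

Fix a small rational $\delta>0$. A \emph{certificate} consists of a rational open ball $\mathcal B$ and of finite Hermite combinations $\psi_{i,l}$, with coefficients in $\Q+i\Q$, such that
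\[
\|(H_c+1)\psi_{i,l}-\psi_{i,l-1}\|<\delta\qquad(c\in\overline{\mathcal B},\ \ i\le N,\ \ 1\le l\le\deg F),
\]
where $\psi_{i,0}=e_i$. The square of the left side is a polynomial in $c$ with computable coefficients, so the certificates can be enumerated. A certificate gives $\|R_c^le_i-\psi_{i,l}\|\le l\delta$ on $\mathcal B\cap\mathcal X'$. So it yields a single number that approximates $\mathcal N$ on this whole set.

The Hermite functions span a core, so each point of $\mathcal X'$ lies in the ball of some certificate. By compactness, finitely many of these balls cover $\mathcal X'$, and Tarski's procedure detects when such a cover has been found. Take the largest of the numbers attached to the balls that contain a translate lying in $\mathcal X'$. This condition is also decidable. By \eqref{eq:local} and \eqref{eq:kohn}, the result approximates $\|F(R)\|$ to the desired accuracy.

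\textbf{Step 4}: The spectrum. For rationals $E_0$ and $a>0$, define $F$ on $[0,1]$ by $F(0)=0$ and $F(1/(1+E))=(a-|E-E_0|)_+$. This function is computable and Lipschitz. Approximating it by Bernstein polynomials, we can compute
\[
\|F(R)\|=\big(a-\mathrm{dist}(E_0,\Sp(H))\big)_+ .
\]
By increasing $a$ until this is seen to be positive, we compute $\mathrm{dist}(E_0,\Sp(H))$ to any accuracy.

Given $n$, put $\epsilon_n=2^{-n-3}$ and choose an integer $a_n\ge2n+4+\mathrm{dist}(0,\Sp(H))$. Compute the distance to the spectrum to within $\epsilon_n$ at each point of $\epsilon_n\Z\cap[-a_n,a_n]$. Output the points where the computed value is at most $2\epsilon_n$. The distance functions of this set and of $\Sp(H)$ differ by at most $3\epsilon_n$ on the disc of radius $n+1$. So the error in $d_{\rm AW}$ is at most $2^{-n}$.
\end{proof}

\subsection{Proofs of the impossibility results}

\begin{proof}[Proof that $\{\Sp,\OS\}\notin\Delta_1^A$]
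In Theorem \ref{thm:gap}(1), $\mathrm{dist}(0,\Sp(H_q))$ is at least $1$ if $\mathsf W_q=\emptyset$, and is $0$ otherwise. A $\Delta_1^A$ algorithm would decide which case holds.
\end{proof}

\begin{proof}[Proof that $\{\Sp,\OC\}\notin\Delta_2^A$]
Take $D$ as in \eqref{eq:D}, with finite fibres, and apply Theorem \ref{thm:sim} with $\nu=1$. The wells now widen as $h_n\to\infty$. Given $q$, compute $e$ with $\cP_e=\{1\}\times\mathsf W_q$, and take $T=C_0+e$. Consider the family $H_\xi$ of Lemma \ref{lem:sect}. The operator $H_{i/2}$ is m-sectorial, and is obtained from $H$ by replacing $A_3$ with $A_3-i/2$.

\textbf{Case 1:} $\mathsf W_q$ is finite. Then $\cZ$ is finite, so $H$ has compact resolvent. Hence so does every $H_\xi$ \cite[Theorem VII.4.3]{Kato}. For fixed $E\in\mathbb C$, the set of $\xi$ with $E\in\Sp(H_\xi)$ is either discrete or all of $\mathbb C$ \cite[Theorem VII.1.10]{Kato}. It is invariant under real translations, which act by unitary equivalence. So it is empty or all of $\mathbb C$, and $\Sp(H_{i/2})=\Sp(H)\subset\R$.

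\textbf{Case 2:} $\mathsf W_q$ is infinite. Let $O_{n,\xi}$ be $O_n$ with $-i\,d/ds$ replaced by $-i\,d/ds+\xi$. On the strip $|\operatorname{Im}\xi|<1$ the function
\[
\mathcal E(\xi)=(H_\xi+1)^{-1}-\sum_n\cJ_n(O_{n,\xi}+1)^{-1}\cJ_n^*
\]
is holomorphic, since all these resolvents are holomorphic and have norm at most $(1-(\operatorname{Im}\xi)^2)^{-1}$. For real $\xi$ it equals $e^{-i\xi z}\mathcal Ee^{i\xi z}$, which is compact. By the identity theorem in the Calkin algebra, $\mathcal E(i/2)$ is compact.

Choose a sequence of points $n\in\cZ$ with $n_1=1$ and $n_2\to\infty$, so that $h_n\to\infty$ and $\theta_n\to0$. Fix a unit vector $\chi\in C_0^\infty(-1,1)$ and put $\varphi_n(s)=h_n^{-1/2}\chi(s/h_n)e^{is/2}$. The potential of $O_n$ tends to zero uniformly on the support of $\varphi_n$, and $(1/2+i/2)^2=i/2$. Hence $\|(O_{n,i/2}-i/2)\varphi_n\|\to0$. The vectors $\cJ_n\varphi_n$ are orthonormal, so $\mathcal E(i/2)\cJ_n\varphi_n\to0$. They are therefore approximate eigenvectors of $(H_{i/2}+1)^{-1}$ for the value $(1+i/2)^{-1}$. Thus $i/2\in\Sp(H_{i/2})$.

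In both cases the spectrum is non-empty. By Lemma \ref{lem:sect} and Remark \ref{rem:scale}, for a fixed even $b$ the operator $b^2H_{i/2}$ is unitarily equivalent to an operator in $\OC$ that is computable from $q$. The distance from $ib^2/2$ to its spectrum is at least $b^2/2$ in Case 1, and is $0$ in Case 2. A convergent algorithm for the spectrum would therefore compute in the limit whether $\mathsf W_q$ is finite, which is impossible.
\end{proof}

\appendix
\section{Computational Routine}\label{s:app}

The $\Delta_1^A$ algorithm of \S\ref{s:spec} calls the following routine to find the distance from each grid point to the spectrum. It is designed to prove the classification, and we make no claim about its efficiency.

\medskip
\noindent\texttt{NormOfFunction}. \emph{Input:} polynomials $A$ and $V\ge0$, a rational polynomial $F$ with $F(0)=0$, and $\epsilon>0$. \emph{Output:} $\|F((H+1)^{-1})\|$ to within $\epsilon$.
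\begin{enumerate}
\item Choose $\rho$ so that the right side of \eqref{eq:local} is less than $\epsilon/3$.
\item Use \eqref{eq:kohn} to choose $\rho'\ge|(V,dA)|$ so that $\mathcal N(c)<\epsilon/3$ for all $c\in\mathcal X$ with $|c|>\rho'$.
\item Enumerate certificates that determine $\mathcal N$ to within $\epsilon/3$, until their balls cover $\mathcal X'$.
\item Return the largest value attached to a ball that contains a translate of $(V,dA)$ lying in $\mathcal X'$.
\end{enumerate}

\end{document}
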